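\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{frontmatter}

\title{The free energy of a ferronematic and the threshold for its stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The continuum theory of ferronematics describes magnetic particles that move and rotate freely in a nematic liquid crystal and are kept apart by thermal agitation. Rigorous derivations have so far prescribed the positions and orientations of the particles. They therefore produce neither the entropy of the suspension nor the response of the director to a magnetic field, and they cannot decide whether the particles aggregate.

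We start from the Gibbs measure of $N$ hard magnetic particles in an Oseen--Frank nematic. The shape, the anchoring and the elastic constants are general, and the many-body elastic and magnetostatic interactions are kept in full. In the dilute limit we find a sharp threshold. Let $\phi$ be the volume fraction and $\Delta$ the largest binding energy per added particle of a cluster. If $k_BT\log(1/\phi)>\Delta$, the particles stay dispersed and obey a large deviation principle with an explicit free energy. Special cases give the functional of Brochard and de Gennes and the coupling of Burylov and Raikher. If $k_BT\log(1/\phi)<\Delta$, almost all particles aggregate and the continuum theory fails.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Ferronematics go back to the theory of Brochard and de Gennes \cite{BdG} and the experiments of Rault, Cladis and Burger \cite{RCB}. Single-domain magnetic grains are suspended in a nematic. A weak field turns the grains, and the anchoring on their surfaces passes the rotation on to the director $n$. From the start the subject has had two basic questions: what is the macroscopic free energy of the mixture, and when do the grains stay dispersed? Aggregation proved to be a serious obstacle, and a stable nematic suspension with ferromagnetic order was obtained only in 2013 \cite{MLDC}.

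The accepted answer to the first question is the free energy density of Burylov and Raikher \cite{BR}. Without the small diamagnetic term it reads
\begin{equation}\label{BR}
W(n,\nabla n)+\frac{k_BT}{v_p}\,f\log f-M_s f\,(\omega\cdot H)+\kappa f\,(n\cdot\omega)^2 .
\end{equation}
Here $W$ is the Frank energy, $H$ the applied field, $f$ the local volume fraction and $\omega$ the direction of the magnetic moments. The constants $v_p$ and $M_s$ are the volume and magnetization of a grain, and $\kappa$ is proportional to the anchoring strength. The original theory \cite{BdG} replaces the last term by the constraint $\omega=n$. In \emph{compensated} ferronematics, populations with $\omega=n$ and $\omega=-n$ coexist \cite{ZP}. Zarubin, Bier and Dietrich \cite{ZBD} allow a distribution of orientations at each point. All of these theories postulate that the grains form an ideal gas in the potential created by the director.

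The mathematical theory began with the homogenization of Ginzburg--Landau energies with inclusions \cite{BK,BCG}. Calderer, DeSimone, Golovaty and Panchenko \cite{CDGP} set out to justify \eqref{BR}. For weakly anchored, well separated spheroids with prescribed positions and orientations, they derived the last two terms. Canevari and Zarnescu \cite{CZ1,CZ2} developed a Landau--de Gennes theory in a similar setting. With frozen particles there is no entropy, the Zeeman term is a constant that does not act on the director, and aggregation is excluded by hypothesis. For unit directors with general anchoring and equal elastic constants, one particle is analyzed in \cite{ABLV} and a fixed finite number in \cite{BLSV}. These works show that the elastic interaction can decay as slowly as the Coulomb potential. It is also not a sum of pair potentials, so the ideal gas postulate is far from evident.

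In this work we let the particles move and rotate, and we answer both questions for dilute suspensions in thermal equilibrium. The energy of a configuration is the minimum of the elastic, anchoring and magnetostatic energies, and configurations are distributed according to the Gibbs measure. Let $E_k$ be the ground state energy of $k$ particles in an infinite nematic, and let
\[
\Delta=\sup_{k\ge2}\frac{kE_1-E_k}{k-1}.
\]
On the logarithmic scale, the critical volume fraction is $e^{-\Delta/k_BT}$. Below it we obtain the macroscopic free energy as a large deviation rate function (Theorem \ref{t1}). The theorem covers strong anchoring with point defects, the rigid coupling of \cite{BdG}, and the anchoring scaling of \cite{CDGP}. Above the critical volume fraction, almost every particle belongs to a cluster (Theorem \ref{t2}).

The main analytical step is Lemma \ref{cluster}. It bounds the energy of an \emph{arbitrary} configuration from below by the ground state energies of its clusters, without using the elastic energy away from the particles. That energy remains available to produce the Frank term. This is needed because, for rigid coupling, the free energy is a bounded correction to a divergent self-energy.

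Several ideas come from elsewhere. The balance of cluster energies against $\log(1/\phi)$ was found for finite-range pair potentials by Collevecchio, K\"onig, M\"orters and Sidorova \cite{CKMS} and by Jansen, K\"onig and Metzger \cite{JKM}, and our threshold has the same form as theirs. The one-particle potential is a nonlinear capacity in the spirit of \cite{CM,AB}; its Lipschitz continuity for equal constants is proved in \cite{ABLV}. We also use the projection method of Hardt, Kinderlehrer and Lin \cite{HKL}, Widman's hole-filling argument \cite{Wid}, and the vector potential formulation of magnetostatics in \cite{DMRS}.

\section{Background}

Lengths are measured in units of the particle size. Energies are measured in units of a Frank constant times the particle size.

The reference particle is a bounded Lipschitz domain $\cP\ni0$ in $\R^3$. It carries a coating that is penetrable to the nematic but not to other particles. The coated particle $\hat\cP$ is a Lipschitz domain such that $\cP\Subset\hat\cP\Subset B_1$ and $\hat\cP\setminus\overline\cP$ is connected. A \emph{configuration} is a finite family $X=(x_i,R_i)_i$ in $\R^3\times SO(3)$. We call $x_i$ the centre of the $i$th particle and write $\cP_i=x_i+R_i\cP$ and $\hat\cP_i=x_i+R_i\hat\cP$. The configuration is \emph{admissible} if the closures of the $\hat\cP_i$ are disjoint.

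The elastic energy density $W(n,\xi)$ is a quadratic form in $\xi\in\R^{3\times3}$ whose coefficients are Lipschitz functions of $n\in\Sp$. We assume
\[
c|\xi|^2\le W(n,\xi)\le C|\xi|^2,\qquad W(Rn,R\xi R^T)=W(n,\xi)\quad\text{for }R\in SO(3).
\]
On unit vector fields, every Oseen--Frank density satisfying the strict Ericksen inequalities \cite{Eri} agrees with such a $W$.

The anchoring density $w:\partial\cP\times\Sp\to[0,\infty]$ is lower semicontinuous, and $\int_{\partial\cP}w(x,g(x))\,d\sigma<\infty$ for some $g\in H^{1/2}(\partial\cP;\Sp)$. This includes strong anchoring. After adding a constant, it also includes the Rapini--Papoular energy of either sign.

The reference particle has uniform magnetization $m=|m|e$, where $e\in\Sp$. Let $M=\sum_iR_im\,1_{\cP_i}$, and let $M^\times$ be the matrix of $p\mapsto M\times p$. If $\nabla A\in L^2(\R^3)$, then
\[
\int_{\R^3}|\nabla A-M^\times|^2=\int_{\R^3}|\curl A-M|^2+|\dv A|^2+|M|^2 .
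\]
By the Helmholtz decomposition, the minimum of $\frac12\int|\nabla A-M^\times|^2$ over $A$ is the energy of the stray field of $M$ plus a constant per particle; see \cite{DMRS}. We can therefore treat the director and the vector potential together.

A \emph{field} is a map $u=(n,A)\in H^1_{\rm loc}(\R^3;\Sp\times\R^3)$ with $\nabla u\in L^2$. It has a value $u_\infty=(n_\infty,A_\infty)$ at infinity, defined by $u-u_\infty\in L^6$. Its energy in a set $U$ is
\begin{equation}\label{energy}
\begin{split}
\cE_X(u;U)={}&\int_{U\setminus\cup\cP_i}W(n,\nabla n)+\frac12\int_U|\nabla A-M^\times|^2\\
&+\sum_i\int_{U\cap\partial\cP_i}w\big(R_i^T(x-x_i),R_i^Tn\big)\,d\sigma .
\end{split}
\end{equation}
This is a nonnegative measure in $U$. It is invariant under rigid motions and does not depend on the values of $n$ inside the particles. We also write $D(u;U)=\int_U|\nabla u|^2$, and we omit $U$ when $U=\R^3$.

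Let $\cE_0$ be the energy for the single particle $(0,I)$. The material quantities in our results are
\begin{align*}
\mu(a)&=\inf\{\cE_0(u):\ n_\infty=a\},\qquad a\in\Sp,\\
E_k&=\inf\{\cE_X(u):\ X\text{ admissible with }k\text{ particles},\ u\text{ a field}\},\\
\Delta&=\sup_{k\ge2}\frac{kE_1-E_k}{k-1}.
\end{align*}
Thus $E_1=\inf\mu$. We shall see that $E_k$ is subadditive, so $0\le\Delta\le2E_1<\infty$.

\section{Formulation of the problem}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. Fix $n_b\in H^1_{\rm loc}(\R^3;\Sp)$ with $\nabla n_b\in L^2$. Every boundary datum in $H^{1/2}(\partial\Omega;\Sp)$ is the trace of such a map \cite{HKL}. Set
\[
\cA=\{n\in H^1_{\rm loc}(\R^3;\Sp):\ n=n_b\text{ outside }\Omega\},\qquad
\cW(n)=\int_{\R^3}W(n,\nabla n).
\]
The exterior of $\Omega$ contributes only a constant to $\cW$. We regard $\cA$ as a subset of $L^2(\Omega;\Sp)$.

The container is $L\Omega$, and $y_i=x_i/L$ are the macroscopic positions. If $X$ is admissible, has $N$ particles, and $\hat\cP_i\Subset L\Omega$ for all $i$, let
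\begin{equation}\label{ham}
H_N(X)=\min\{\cE_X(u):\ u=(n,A),\ n(L\,\cdot)\in\cA\}.
\end{equation}
Otherwise let $H_N(X)=+\infty$. Let $\lambda$ be the uniform probability measure on $\Omega\times SO(3)$, and let $V\in C(\overline\Omega\times SO(3))$. An applied magnetic field $h$, in thermal units, corresponds to $V(y,R)=-h\cdot Re$. The Gibbs measure at inverse temperature $\beta$ is
\begin{equation}\label{gibbs}
d\mathbb P_N=\frac1{Z_N}\exp\Big(-\beta H_N(X)-\sum_{i=1}^NV(y_i,R_i)\Big)\,d\lambda^{\otimes N}.
\end{equation}
As in the physical theories, the Frank energy is already a free energy, so the director relaxes and only the particles fluctuate. As in \cite{CDGP}, the diamagnetic anisotropy is set to zero.

We observe the empirical measure and the rescaled director,
\[
f_N=\frac1N\sum_{i=1}^N\delta_{(y_i,R_i)}\in\cM,\qquad n_N=n(L\,\cdot)\in L^2(\Omega;\Sp).
\]
Here $(n,A)$ is any minimizer in \eqref{ham}, and $\cM$ is the compact space of probability measures on $\overline\Omega\times SO(3)$ with the weak topology.

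The parameters $L$ and $\beta$ depend on $N$. Our assumptions, as $N\to\infty$, are the following.
\begin{enumerate}
\item $\beta L=N$, and $\beta$ is bounded away from zero.
\item The suspension is dilute: $\phi:=N/L^3\to0$. We put $\Lambda=\log(1/\phi)$.
\item One of two regimes holds.

\emph{Fixed particles.} The data $w$ and $m$ do not depend on $N$, and $\tau=\lim\Lambda/\beta\in[0,\infty]$ exists. We put $\psi_N=\beta\mu$.

\emph{Soft anchoring.} We have $\beta\to\infty$, $w=w_0/\beta$ and $m=m_0/\sqrt\beta$, with $w_0\ge0$ finite and continuous. We put $\psi_N(a)=\int_{\partial\cP}w_0(x,a)\,d\sigma+\mu_0$, where $\mu_0$ is the constant value of $\mu$ for $w=0$, $m=m_0$.
\item For some $a\in\Sp$, the probability measures on $SO(3)$
\[
\gamma^N_a(dR)=z_N^{-1}e^{-\psi_N(R^Ta)}\,dR
\]
converge weakly to a measure $\gamma_a$. Here $dR$ is normalized Haar measure.
\end{enumerate}

\begin{remark}\label{r1}
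Assumption 1 says that the Frank energy of the sample is comparable to $Nk_BT$, so that the first two terms of \eqref{BR} compete. Any other constant ratio is obtained by dilating $\Omega$.

The scaling of \cite{CDGP} has $N\sim\ep^{-3}$, $L=\ep^{-\alpha}$ and, in our units, anchoring of order $\ep^{3-\alpha}\sim1/\beta$. This is the soft anchoring scaling.

Assumption 4 is automatic for soft anchoring and when $\beta$ has a finite limit, and it always holds along a subsequence. The constant $z_N$ does not depend on $a$, and $\gamma^N_{Ra}$ is the left translate of $\gamma^N_a$ by $R$. Hence $\gamma_a$ exists for all $a$ and depends continuously on $a$. By compactness, $\int\Phi(y,\cdot)\,d\gamma_a^N\to\int\Phi(y,\cdot)\,d\gamma_a$ uniformly in $(y,a)$ for every continuous $\Phi$.
\end{remark}

For $n\in L^2(\Omega;\Sp)$, let $\lambda_n(dy\,dR)=|\Omega|^{-1}\gamma_{n(y)}(dR)\,dy$. The macroscopic free energy, per particle and in units of $k_BT$, is
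\begin{equation}\label{F}
\cF(n,f)=\cW(n)+\Ent(f\,|\,\lambda_n)+\int V\,df,\qquad n\in\cA,\quad f\in\cM,
\end{equation}
with $\cF=+\infty$ if $n\notin\cA$. The relative entropy is $\Ent(f|\nu)=\int\log(df/d\nu)\,df$ if $f\ll\nu$, and $+\infty$ otherwise.

\begin{theorem}\label{t1}
Let assumptions 1--4 hold. For fixed particles, suppose also that $\tau>\Delta$. Then:
\begin{enumerate}
\item[(i)] $\displaystyle\lim_{N\to\infty}\frac1N\log\frac{Z_N}{z_N^N}=-\min\cF$.
\item[(ii)] Under $\mathbb P_N$, the measures $f_N$ satisfy a large deviation principle with speed $N$ and rate function $f\mapsto\min_n\cF(n,f)-\min\cF$.
\item[(iii)] Let $\mathcal O$ be a neighbourhood of the set of minimizers of $\cF$ in $L^2(\Omega;\Sp)\times\cM$. For some $c>0$ and all large $N$, outside an event of probability at most $e^{-cN}$, every minimizer in \eqref{ham} satisfies $(n_N,f_N)\in\mathcal O$.
\item[(iv)] Let $\delta>0$. For some $c>0$ and all large $N$, the probability that at least $\delta N$ centres have another centre within distance $\phi^{-3/10}$ is at most $e^{-cN\Lambda}$.
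\end{enumerate}
\end{theorem}

\begin{theorem}\label{t2}
Let assumptions 1--3 hold for fixed particles, and suppose that $\tau<\Delta$. Then
\begin{equation}\label{g}
\lim_{N\to\infty}\frac{-\log Z_N}{N\beta}=g:=\inf_{k\ge1}\frac{E_k+\tau(k-1)}{k}<E_1 .
\end{equation}
In particular, $N^{-1}\log(Z_N/z_N^N)\to+\infty$. Moreover, for each $\delta>0$ there are $S,c>0$, independent of $N$, with the following property. For large $N$, with probability at least $1-e^{-cN\beta}$, all but $\delta N$ centres have another centre within distance $S$.
\end{theorem}

We make no claim in the borderline case $\tau=\Delta$. The relation between \eqref{F} and \eqref{BR} is worked out in Remarks \ref{rBdG} and \ref{rBR}.

\section{Main Results}

We first prove deterministic estimates for the energy, and then integrate over configurations. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the fixed data.

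\subsection{Liquid Crystal and Magnetic Energies}

Until Section \ref{s:comp}, $w$ and $m$ are fixed. Let $\Gamma_t=B_t\setminus B_{t/2}$, and let $\bar u_t=(\bar n_t,\bar A_t)$ be the mean of $u$ over $\Gamma_t$.

\subsubsection{Cutting and filling}

\begin{lemma}[\cite{HKL}]\label{proj}
Let $v\in H^1_{\rm loc}(\R^3;\R^3)$ have unit length outside a bounded measurable set $G$. Then some $\tilde v\in H^1_{\rm loc}(\R^3;\Sp)$ equals $v$ outside $G$ and satisfies $D(\tilde v;G)\le CD(v;G)$, where $C$ is absolute.
\end{lemma}

\begin{proof}
For $z\in B_{1/2}$ let $\pi_z(p)=(p-z)/|p-z|$. The integral $\int_{B_{1/2}}|p-z|^{-2}dz$ is bounded uniformly in $p$. By Fubini's theorem, $D(\pi_z\circ v;G)\le CD(v;G)$ for some $z$. Compose $\pi_z\circ v$ with the inverse of $\pi_z|_{\Sp}$, which is Lipschitz uniformly in $z$.
\end{proof}

We use the lemma in two ways.

\emph{Cutting.} Let $\zeta:\R^3\to[0,1]$ be Lipschitz, with $G=\{0<\zeta<1\}$ bounded, and let $u_0\in\Sp\times\R^3$ be constant. Apply Lemma \ref{proj} to the first component of $\zeta u+(1-\zeta)u_0$. We obtain a field $u'$ that equals $u$ where $\zeta=1$, equals $u_0$ where $\zeta=0$, and satisfies
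\begin{equation}\label{cut}
D(u';G)\le C\int_G|\nabla u|^2+|\nabla\zeta|^2|u-u_0|^2 .
\end{equation}
If $a$ is a unit vector nearest to $p\in\R^3$, then $|n-a|\le2|n-p|$ for every unit vector $n$. Hence, in Poincar\'e inequalities, the mean of a director may be replaced by a nearest unit vector.

\emph{Filling.} Subtract a mean, extend, and apply Lemma \ref{proj}. In this way $u$ can be redefined in $B_{t/2}$ so that $D(u;B_{t/2})\le CD(u;\Gamma_t)$, with $C$ independent of $t$. Likewise, $n$ can be redefined inside the particles so that $D(n;\cP_i)\le CD(n;\hat\cP_i\setminus\cP_i)$. This second operation does not change the energy, and we call the resulting field \emph{tame}. For a tame field and $k$ particles,
\begin{equation}\label{tame}
D(n)\le C\int_{\R^3\setminus\cup\cP_i}W(n,\nabla n),\qquad D(u)\le C(\cE_X(u)+k).
\end{equation}

We record three consequences.

First, glue $n_b(\cdot/L)$ to a fixed director of finite energy in each $\hat\cP_i$, using Lemma \ref{proj}, and take $A=0$. For admissible configurations in the container this gives
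\begin{equation}\label{apriori}
H_N(X)\le C(L+N)\le CN.
\end{equation}

Second, tame fields with bounded energy and $A_\infty=0$ are weakly precompact in $H^1_{\rm loc}$. The energy is lower semicontinuous when the fields converge weakly and the configurations converge. For the anchoring term this follows from compactness of traces and Fatou's lemma. So the minimum in \eqref{ham} is attained and $H_N$ is a Borel function.

Third, the Poincar\'e inequality and summation over dyadic scales give
\begin{equation}\label{means}
\begin{split}
|\bar u_t-\bar u_{2t}|^2&\le Ct^{-1}D(u;\Gamma_t\cup\Gamma_{2t}),\\
t^{-2}\int_{\Gamma_t}|u-u_\infty|^2&\le CD(u;\R^3\setminus B_{t/2}).
\end{split}
\end{equation}
By \eqref{cut}, any field can thus be made constant outside a large ball at an arbitrarily small cost. After a rotation and a shift of $A$, the constant is $(e_3,0)$. Placing two such balls side by side proves $E_{k+l}\le E_k+E_l$. In particular,
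\[
e_*:=\inf_kE_k/k=\lim_{k\to\infty}E_k/k .
\]

\subsubsection{One particle}

Since $\beta$ may diverge, we need the energy of one particle with an algebraic error.

\begin{lemma}\label{cell}
The function $\mu$ is Lipschitz. There is $\theta>0$ such that, for all $t\ge8$ and $a\in\Sp$:
\begin{enumerate}
\item[(a)] every field satisfies $\cE_0(u;B_t)\ge\mu(a)-C|\bar n_t-a|-Ct^{-\theta}$;
\item[(b)] some field equal to $(a,0)$ outside $B_t$ satisfies $\cE_0(u)\le\mu(a)+Ct^{-\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cutting shows that $\mu$ is bounded. Given $a,a'\in\Sp$, choose $O:\R^3\to SO(3)$ equal to $I$ in $B_1$, constant with $Oa=a'$ outside $B_2$, and such that $|O-I|+|\nabla O|\le C|a-a'|$. Replacing $n$ by $On$ changes the energy by at most $C|a-a'|(1+\cE_0(u))$. Hence $\mu$ is Lipschitz.

We prove (a) for all $t\ge4$. Put $F(s)=\cE_0(u;B_s)$. We may assume that $F(t)\le\max\mu$. Let $s=2^{-l}t\ge t^{1/2}$ with $l\ge0$ an integer, and let $a_s$ be a unit vector nearest to $\bar n_s$. Cutting $u$ to $(a_s,\bar A_s)$ across $\Gamma_s$ gives
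\[
\mu(a_s)\le F(s/2)+C_0\big(F(s)-F(s/2)\big)
\]
for a constant $C_0\ge2$. By \eqref{means}, $|a_s-a|\le2|\bar n_s-a|\le2|\bar n_t-a|+Ct^{-1/4}$. Therefore, for all these $s$,
\[
\mu(a_s)\ge\mu':=\mu(a)-C|\bar n_t-a|-Ct^{-1/4}.
\]
Combining the two inequalities, we find
\[
\mu'-F(s)\le(1-C_0^{-1})\big(\mu'-F(s/2)\big).
\]
There are at least $\frac12\log_2t$ values of $s$. Iteration gives $\mu'-F(t)\le t^{-\theta}\max\mu$ for some $\theta\in(0,\frac14]$. This proves (a).

For (b), take $u$ with $u_\infty=(a,0)$ and $\cE_0(u)\le\mu(a)+1/t$. By \eqref{means}, $|\bar n_{t/2}-a|\le Ct^{-1/2}$. Part (a) at radius $t/2$ then yields $D(u;\R^3\setminus B_{t/2})\le Ct^{-\theta}$. Cut $u$ to $(a,0)$ across $\Gamma_t$ and use \eqref{cut} and \eqref{means}.
\end{proof}

\subsubsection{Clusters}

Join two particles when their centres are at distance at most $s$. The connected components of this graph are the \emph{$s$-clusters}. Let $j_s(X)$ be the number of particles minus the number of $s$-clusters, and let $U_s=\bigcup_iB_s(x_i)$.

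\begin{lemma}\label{cluster}
For every $\ep>0$ there is $S\ge1$ with the following property. For every $k$, every admissible $X$ with $k$ particles and every field $u$,
\begin{equation}\label{clusterineq}
(1+\ep)\,\cE_X(u)\ge\int_{\R^3\setminus U_S}W(n,\nabla n)+\sum_{\mathfrak c}E_{|\mathfrak c|}-\ep k,
\end{equation}
where $\mathfrak c$ runs over the $S$-clusters of $X$.
\end{lemma}

\begin{proof}
We may assume that $u$ is tame and has finite energy. Put $J=k+\cE_X(u)$, so that $D(u)\le CJ$. Fix $\delta\in(0,\frac1{10})$, and choose $C_\delta$ so that
\begin{equation}\label{fekete}
E_j\le(e_*+\delta)j+C_\delta\qquad\text{for all }j .
\end{equation}
In the rest of the proof, $C$ does not depend on $\delta$.

1. \emph{Choice of a scale.} Define $s_0=1$, $t_l=\max(C_\delta,\delta^{-4}s_l^2)$ and $s_{l+1}=2t_l$. Let $l_0=\lceil\delta^{-3}\rceil$ and $S=s_{l_0}$. The sets $U_{s_{l+1}}\setminus U_{s_l}$ are disjoint. So for some $l<l_0$, the numbers $s=s_l$ and $t=t_l$ satisfy
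\begin{equation}\label{gap}
D(u;U_{2t}\setminus U_s)\le C\delta^3J .
\end{equation}

2. \emph{Choice of a grid.} Take a grid of cubes of side $t$, and let $Y$ be the set of points within distance $3\delta t$ of its faces. Averaging over translations of the grid, we can arrange that
\begin{equation}\label{layer}
D(u;Y)+\#\{i:x_i\in Y\}\le C\delta J .
\end{equation}
Discard the particles whose centres are within $2\delta t$ of the faces, and call the remaining configuration $X'$. Since $\delta t\ge1$, the discarded particles lie in $Y$. By \eqref{layer},
\begin{equation}\label{discard}
\cE_{X'}(u)\le\cE_X(u)+C\delta J .
\end{equation}

Let $k_Q$ be the number of centres of $X'$ in the cube $Q$. We consider only cubes with $k_Q\ge1$. They are contained in $U_{2t}\subset U_S$. For each of them, let
\[
\zeta_Q=\min\{1,(\delta t)^{-1}\operatorname{dist}(\cdot,\R^3\setminus Q)\}.
\]
Then $\zeta_Q=1$ near the particles of $X'$ in $Q$, and $\{0<\zeta_Q<1\}\subset Y$. Call $Q$ \emph{crowded} if the tripled cube $3Q$ contains more than $\delta^{-2}t$ centres of $X$, and \emph{sparse} otherwise.

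3. \emph{Sparse cubes.} For a sparse cube,
\[
|Q\cap U_s|\le C\delta^{-2}ts^3\le C\delta^6t^3 .
\]
The Sobolev--Poincar\'e and H\"older inequalities give a constant $u_Q=(a_Q,A_Q)\in\Sp\times\R^3$ with
\[
\int_Q|u-u_Q|^2\le C\|\nabla u\|^2_{L^{6/5}(Q)}\le C\delta^4t^2D(u;Q)+Ct^2D(u;Q\setminus U_s).
\]
Summing and using \eqref{gap}, we obtain
\begin{equation}\label{sparse}
\sum_{\rm sparse}\int_Q|\nabla\zeta_Q|^2|u-u_Q|^2\le C\delta J .
\end{equation}
Cutting $u$ to $u_Q$ with the function $\zeta_Q$ produces a competitor for $E_{k_Q}$. By \eqref{cut}, \eqref{layer} and \eqref{sparse},
\begin{equation}\label{sp2}
\sum_{\rm sparse}E_{k_Q}\le\sum_{\rm sparse}\cE_{X'}(u;Q)+C\delta J .
\end{equation}

4. \emph{Crowded cubes.} There are at most $27\delta^2k/t$ crowded cubes. Let $X''$ consist of all particles of $X'$ in these cubes, and let $k''$ be their number. We construct a single field $(n'',A'')$ for $X''$.

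To define $n''$, cut $n$ to $e_3$ with $\zeta=\sum_{\rm crowded}\zeta_Q$. Since $|n-e_3|\le2$, each crowded cube contributes at most $Ct/\delta$ to $\int|\nabla\zeta|^2|n-e_3|^2$. The total is at most $C\delta k$.

The potential is left unchanged outside the sparse cubes:
\[
A''=A-\sum_{\rm sparse}\zeta_Q\,(A-A_Q).
\]
In the sparse cubes $X''$ has no magnetization, and the Dirichlet energy of $A''$ there is at most $C\delta J$ by \eqref{layer} and \eqref{sparse}.

Let $\cE''$ be the elastic and anchoring energy of $(X',u)$ in the crowded cubes, plus its magnetic energy outside the sparse cubes. We have shown that $\cE_{X''}(n'',A'')\le\cE''+C\delta J$. By \eqref{fekete} and $t\ge C_\delta$,
\begin{equation}\label{cr}
\sum_{\rm crowded}E_{k_Q}\le e_*k''+C\delta k\le E_{k''}+C\delta k\le\cE''+C\delta J .
\end{equation}

5. \emph{Conclusion.} The right-hand sides of \eqref{sp2} and \eqref{cr} use disjoint parts of $\cE_{X'}(u)$. Neither uses the elastic energy outside $U_S$. Together with \eqref{discard}, this gives
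\[
\sum_QE_{k_Q}+\int_{\R^3\setminus U_S}W(n,\nabla n)\le\cE_X(u)+C\delta J .
\]
Partition $X$ into the groups of particles of $X'$ that share a cube, and the discarded particles as singletons. Since $2t\le S$, this partition refines the partition into $S$-clusters. Subadditivity and \eqref{layer} give $\sum_{\mathfrak c}E_{|\mathfrak c|}\le\sum_QE_{k_Q}+C\delta J$. It remains to choose $\delta$ with $C\delta\le\ep$.
\end{proof}

\subsubsection{Compactness and the lower bound}\label{s:comp}

We now work under the hypotheses of Theorem \ref{t1}. The typical distance between particles is $d=\phi^{-1/3}=LN^{-1/3}$. Introduce the three scales
\[
r=d^{4/5}\ \ll\ \rho=d^{9/10}\ \ll\ \ell=d^{11/10}.
\]
Then $\phi\rho^3=\phi^{1/10}\to0$ and $\rho/L\to0$. Also $\ell\le CL$, because $d\le CN^{2/3}$.

A particle is \emph{isolated} if no other centre is within distance $4\rho$ of its centre. Let $k(X)$ be the number of particles that are not isolated. These form $4\rho$-clusters of size at least two, so
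\begin{equation}\label{kj}
k(X)\le2j_{4\rho}(X).
\end{equation}

The next proposition bounds $H_N$ from below by a sum of one-particle terms. The director in these terms is taken from a list so short that it carries no entropy.

\begin{proposition}\label{lower}
There are $\alpha\in(0,1)$ and $C$ such that the following holds for each $\ep\in(0,1)$. There are $S\ge1$, finite sets $\cV_N$ of piecewise constant maps $\Omega\to\Sp$ with $\log|\cV_N|=o(N)$, and functions $\cW_N:\cV_N\to[0,\infty]$ with two properties.
\begin{enumerate}
\item[(a)] If $v_N\in\cV_N$ and $\cW_N(v_N)$ is bounded along a subsequence, then along a further subsequence $v_N\to n\in\cA$ in $L^2(\Omega)$, and $\cW(n)\le(1+3\ep)\liminf\cW_N(v_N)$.
\item[(b)] For every $X$ with $H_N(X)<\infty$ and every minimizer in \eqref{ham}, there is $v\in\cV_N$ such that $\|n_N-v\|_{L^2(\Omega)}=o(1)$ and
\begin{equation}\label{LB}
\begin{split}
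\beta H_N(X)\ge{}&N\cW_N(v)+\sum_{\iso}\psi_N\big(R_i^Tv(y_i)\big)\\
&+k(X)\,(\min\psi_N-C\ep\Lambda)-\alpha\Lambda\,j_S(X)-o(N).
\end{split}
\end{equation}
The sum is over isolated particles. The errors are uniform in $X$ and in the minimizer.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u=(n,A)$ be a minimizer. Making it tame changes $n_N$ only on a set of measure at most $C\phi$, so we assume that it is tame. For fixed particles, $D(n)\le CN$ by \eqref{tame} and \eqref{apriori}. For soft anchoring, the competitor $(n_b(\cdot/L),0)$ gives the stronger bound
\begin{equation}\label{softD}
D(n)\le CH_N(X)\le C(L+N/\beta)=o(N).
\end{equation}

1. \emph{The coarse director.} Fix a grid of cubes $Q$ of side $\ell$. At most $C(L/\ell)^3=CNd^{-3/10}$ of them meet $L\Omega$. Fix also a $d^{-1}$-net in $\Sp$ with at most $Cd^2$ points. Let $\cV_N$ consist of the maps that take a single value from the net on each $\Omega\cap L^{-1}Q$. Then
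\[
\log|\cV_N|\le CNd^{-3/10}\log d=o(N).
\]
By the Poincar\'e inequality, there are points $v_Q$ of the net with
\[
\sum_Q\int_{3Q}|n-v_Q|^2\le C\ell^2D(n)+CL^3d^{-2}\le C\ell^2N .
\]
They define a map $v\in\cV_N$ with $\|n_N-v\|_{L^2(\Omega)}^2\le C\ell^2\phi\to0$.

For an isolated particle, let $\bar n_i$ be the mean of $n$ over $x_i+\Gamma_r$. These annuli are disjoint, and $x_i+\Gamma_r\subset3Q$ when $x_i\in Q$. Therefore
\begin{equation}\label{close}
\sum_\iso|\bar n_i-v(y_i)|^2\le Cr^{-3}\ell^2N=CNd^{-1/5}.
\end{equation}

In each regime we shall construct a director $\tilde n$ and a set $U$ such that
\begin{equation}\label{small}
|U|+|\{\tilde n\ne n\}|=o(L^3).
\end{equation}
We shall then prove \eqref{LB} with $\cW_N(v)$ replaced by
\[
\widetilde\cW=\frac1{(1+3\ep)L}\Big(\int_{\R^3\setminus U}W(\tilde n,\nabla\tilde n)+c\,\ep D(\tilde n)\Big).
\]

2. \emph{Fixed particles.} Since $\tau>\Delta$, there is $\alpha\in(0,1)$ such that $\beta\Delta\le\alpha\Lambda$ and $\beta\le C\Lambda$ for large $N$. Let $\cE_\out$ be the energy of $u$ outside the balls $B_r(x_i)$ around the isolated particles. By Lemma \ref{cell}(a), \eqref{close} and the Cauchy--Schwarz inequality,
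\begin{equation}\label{inner}
H_N(X)\ge\cE_\out+\sum_\iso\mu\big(R_i^Tv(y_i)\big)-CN(d^{-1/10}+r^{-\theta}).
\end{equation}
After multiplication by $\beta\le C\log d$, the last term is $o(N)$.

There are at least $c\Lambda$ radii $t=2^lr$ in $[2r,\rho]$. For one of them,
\[
\sum_\iso D(u;x_i+\Gamma_t)\le C\cE_\out/\Lambda .
\]
Remove the isolated particles and fill the balls $B_{t/2}(x_i)$. This gives a configuration $\tilde X$ with $k=k(X)$ particles and a tame field $\tilde u=(\tilde n,\tilde A)$, with
\[
\cE_{\tilde X}(\tilde u)\le(1+C/\Lambda)\,\cE_\out .
\]

Apply Lemma \ref{cluster} to $(\tilde X,\tilde u)$, and let $U=U_S$. Then \eqref{small} holds, because $N\rho^3=o(L^3)$. Once $4\rho\ge S$, we have $j_S(\tilde X)=j_S(X)$. By the definition of $\Delta$, the sum over clusters is at least $kE_1-\Delta j_S(X)$. Also $\cE_{\tilde X}(\tilde u)\ge cD(\tilde n)$ by \eqref{tame}. Hence, for large $N$,
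\[
\begin{split}
(1+3\ep)\cE_\out&\ge(1+2\ep)\cE_{\tilde X}(\tilde u)\\
&\ge\int_{\R^3\setminus U}W(\tilde n,\nabla\tilde n)+c\,\ep D(\tilde n)+(E_1-\ep)k-\Delta j_S(X).
\end{split}
\]
Thus $\cE_\out\ge L\widetilde\cW+(E_1-C\ep)k-\Delta j_S(X)$. Insert this into \eqref{inner} and multiply by $\beta$. Since $\beta L=N$ and $\beta E_1=\min\psi_N$, we obtain the required form of \eqref{LB}.

3. \emph{Soft anchoring.} Take $\tilde n=n$, $U=\bigcup\cP_i$, $S=1$ and $\alpha=\frac12$. By \eqref{tame}, $\beta$ times the elastic energy is at least $N\widetilde\cW$.

Apply Lemma \ref{cell}(a) with $w=0$ and $m=m_0$ to a constant director and the potential $\sqrt\beta A$. It shows that $\beta$ times the magnetic energy in $B_r(x_i)$ is at least $\mu_0-Cr^{-\theta}$ for each isolated particle.

The trace theorem and the scale-invariant inequality $\|n-\bar n_i\|_{L^6(B_r(x_i))}\le C\|\nabla n\|_{L^2(B_r(x_i))}$ give
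\[
\int_{\partial\cP_i}|n-\bar n_i|^2\,d\sigma\le CD(n;B_r(x_i)).
\]
By \eqref{softD} and \eqref{close}, it follows that $\sum_\iso\int_{\partial\cP_i}|n-v(y_i)|^2\,d\sigma=o(N)$. Since $w_0$ is uniformly continuous, replacing $n$ by $v(y_i)$ on the isolated particles changes $\beta$ times the anchoring energy by $o(N)$.

Adding the three contributions gives \eqref{LB} without the terms in $k(X)$ and $j_S(X)$. For large $N$ these terms are nonpositive, because $\psi_N$ is bounded and $\Lambda\to\infty$.

4. \emph{Compactness.} Define $\cW_N(v)$ as the infimum of $\widetilde\cW$ over all pairs $(X,u)$ that produce $v$, and as $+\infty$ if there are none. Then (b) holds.

To prove (a), choose pairs that attain $\cW_N(v_N)$ up to $o(1)$. The maps $q_N=\tilde n(L\,\cdot)$ have bounded Dirichlet energy. Along a subsequence they converge, weakly in $H^1_{\rm loc}$ and almost everywhere, to a director $n$. By \eqref{small} and Step 1, $n\in\cA$ and $v_N\to n$ in $L^2(\Omega)$.

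Since $|L^{-1}U|\to0$, the matrices $\xi_N=1_{\R^3\setminus L^{-1}U}\nabla q_N$ converge weakly in $L^2$ to $\nabla n$. Write $W(a,\xi)=|B(a)\xi|^2$, with $B$ a continuous family of linear maps. Then $B(q_N)\xi_N\rightharpoonup B(n)\nabla n$, and (a) follows from weak lower semicontinuity of the norm.
\end{proof}

\subsection{Entropy}

The entropic cost of clustering is measured by the following estimate.

\begin{lemma}\label{count}
Let $y_1,\dots,y_N$ be independent points of $\Omega$ with a common density bounded by $C_0$, and let $x_i=Ly_i$. Then, for all $s,t>0$,
\[
\mathbb E\,t^{\,j_s}\le(1+C_0|B_1|\,t\phi s^3)^N .
\]
\end{lemma}

\begin{proof}
If $j_s=j$, the graph defining the $s$-clusters contains a spanning forest with $j$ edges. A rooted forest is determined by its $j$ non-root vertices and their parents, so there are at most $\binom Nj N^j$ such forests. Integrating out one leaf at a time, we see that a given forest is present with probability at most $(C_0|B_1|s^3L^{-3})^j$. Multiply by $t^j$ and sum over $j$.
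\end{proof}

We use the Donsker--Varadhan formula \cite[Lemma 6.2.13]{DZ}:
\begin{equation}\label{DV}
\Ent(f|\nu)=\sup_{\Phi\in C(\overline\Omega\times SO(3))}\Big\{\int\Phi\,df-\log\int e^\Phi\,d\nu\Big\}.
\end{equation}
The map $n\mapsto\lambda_n$ is continuous from $L^2$ to $\cM$, and $\cW$ has compact sublevel sets in $\cA\subset L^2$. By \eqref{DV}, $\cF$ is therefore lower semicontinuous with compact sublevel sets. Its minimum is finite and is attained.

For a set $\mathcal X$ of configurations, put
\[
\mathcal Z_N(\mathcal X)=z_N^{-N}\int_{\mathcal X}e^{-\beta H_N-\sum_iV(y_i,R_i)}\,d\lambda^{\otimes N}.
\]
If $\mathcal X$ is not measurable, this is an outer integral.

\begin{proposition}\label{upperLD}
Let $\cC\subset L^2(\Omega;\Sp)\times\cM$ be closed. Let $\mathcal X_N$ be the set of configurations for which some minimizer in \eqref{ham} satisfies $(n_N,f_N)\in\cC$. Then
\[
\limsup_{N\to\infty}\frac1N\log\mathcal Z_N(\mathcal X_N)\le-\inf_\cC\cF .
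\]
\end{proposition}

\begin{proof}
Pass to a subsequence that realizes the upper limit. We may assume that this limit is not $-\infty$. Fix a small $\ep>0$ and apply Proposition \ref{lower}.

1. \emph{Localization.} Choose $\eta_N\to0$ so slowly that $\cM$, with a fixed metric, is covered by $e^{o(N)}$ balls of radius $\eta_N$. Split $\mathcal X_N$ according to the ball containing $f_N$ and the map $v\in\cV_N$ associated with a minimizer for which $(n_N,f_N)\in\cC$. There are $e^{o(N)}$ pieces. So one piece $\mathcal X_N'$, with map $v_N$, satisfies $\mathcal Z_N(\mathcal X_N')\ge e^{-o(N)}\mathcal Z_N(\mathcal X_N)$. Along a subsequence, the corresponding balls shrink to a point $f\in\cM$.

2. \emph{Integration.} Let $\Phi$ be continuous. On $\mathcal X_N'$,
\[
-\sum_iV(y_i,R_i)=\sum_i\Phi(y_i,R_i)-N\int(\Phi+V)\,df+o(N).
\]
Insert this identity and \eqref{LB} into $\mathcal Z_N(\mathcal X_N')$. Then extend the integral to all configurations, admissible or not.

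The set of isolated particles and the numbers $j_s$ depend only on the positions, so we may first integrate over the orientations. Each particle carries one factor $z_N^{-1}$. An isolated particle contributes
\[
G_N(y_i),\qquad\text{where } G_N(y)=\int e^{\Phi(y,R)}\,\gamma^N_{v_N(y)}(dR).
\]
Note that $e^{-\|\Phi\|_\infty}\le G_N\le e^{\|\Phi\|_\infty}$.

For the other particles we use $z_N\ge e^{-\min\psi_N-o(\Lambda)}$. This is clear for soft anchoring. For fixed particles, the Lipschitz continuity of $\mu$ gives $z_N\ge c(1+\beta)^{-2}e^{-\beta E_1}$, and $\beta\le C\Lambda$. So, for large $N$, a particle that is not isolated contributes at most
\[
e^{\|\Phi\|_\infty}z_N^{-1}e^{-\min\psi_N+C\ep\Lambda}\le G_N(y_i)\,\phi^{-C_1\ep},
\]
where $C_1$ is independent of $\ep$ and $\Phi$.

Let $\bar G_N$ be the mean of $G_N$ over $\Omega$. Using \eqref{kj}, we obtain
\begin{equation}\label{int}
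\mathcal Z_N(\mathcal X_N')\le e^{-N\cW_N(v_N)-N\int(\Phi+V)df+o(N)}\;\bar G_N^{\,N}\;\mathbb E\,\phi^{-\alpha j_S-2C_1\ep j_{4\rho}} .
\end{equation}
Here $\mathbb E$ refers to independent points with the uniformly bounded density $G_N/(|\Omega|\bar G_N)$.

Fix $p>1$ with $p\alpha<1$, and let $p'$ be its conjugate exponent. By H\"older's inequality and Lemma \ref{count},
\begin{equation}\label{holder}
\mathbb E\,\phi^{-\alpha j_S-2C_1\ep j_{4\rho}}\le\big(1+C_\Phi S^3\phi^{1-p\alpha}\big)^N\big(1+C_\Phi\,\phi^{\frac1{10}-2C_1p'\ep}\big)^N .
\end{equation}
This is $e^{o(N)}$ provided $2C_1p'\ep<\frac1{10}$, a condition that does not involve $\Phi$.

3. \emph{Passage to the limit.} Taking $\Phi=0$ in \eqref{int} shows that $\cW_N(v_N)$ is bounded. By Proposition \ref{lower}(a), $v_N\to n\in\cA$ along a subsequence. Since $\mathcal X_N'$ is nonempty and $\cC$ is closed, $(n,f)\in\cC$.

By Remark \ref{r1}, $\bar G_N\to\int e^\Phi d\lambda_n$ for every $\Phi$. Optimizing \eqref{int} over $\Phi$ with the help of \eqref{DV}, we get
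\[
\lim\frac1N\log\mathcal Z_N(\mathcal X_N)\le-\frac{\cW(n)}{1+3\ep}-\Ent(f|\lambda_n)-\int V\,df .
\]
The right-hand side is at most $\|V\|_\infty-(1+3\ep)^{-1}(\inf_\cC\cF+\|V\|_\infty)$. Now let $\ep\to0$.
\end{proof}

\begin{proposition}\label{lowerLD}
Let $n\in\cA$ and $f\in\cM$, and let $\mathcal O$ be an open neighbourhood of $f$. Then
\[
\liminf_{N\to\infty}\frac1N\log\mathcal Z_N(f_N\in\mathcal O)\ge-\cF(n,f).
\]
\end{proposition}

\begin{proof}
We may assume that $\Ent(f|\lambda_n)<\infty$. Truncate the density of $f$ from above and below, approximate it in $L^1(\lambda_n)$ by continuous functions with the same bounds, and normalize. This approximates $f$ both in total variation and in entropy. It therefore suffices to treat $f=e^\Phi\lambda_n$ with $\Phi$ continuous, in which case $\Ent(f|\lambda_n)=\int\Phi\,df$. Given $\eta>0$, we shrink $\mathcal O$ so that $|\int(\Phi+V)\,d(f'-f)|<\eta$ for all $f'\in\mathcal O$.

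1. \emph{A test field.} Let $a_N(y)$ be a unit vector, chosen measurably, nearest to the mean of $n$ over $B_{2\rho/L}(y)$. Then $a_N\to n$ almost everywhere. Let $\mathcal I_N$ be the event that all particles are isolated and all balls $B_{2\rho}(x_i)$ lie in $L\Omega$.

For $X\in\mathcal I_N$, start from the field $(n(\cdot/L),0)$. Cut it across each annulus $x_i+\Gamma_{2\rho}$, so that it equals $(a_N(y_i),0)$ in $B_\rho(x_i)$. By \eqref{cut} and the Poincar\'e inequality, this costs at most
\[
CL\,D\Big(n;\bigcup_iB_{2\rho/L}(y_i)\Big).
\]
The union has measure at most $C\phi\rho^3\to0$. So the cost is $o(L)$, uniformly in $X$.

For fixed particles, insert into $B_\rho(x_i)$ the field of Lemma \ref{cell}(b) for $a=R_i^Ta_N(y_i)$, rotated by $R_i$. For soft anchoring, keep the director constant in $B_\rho(x_i)$. Insert only the rotated potential of Lemma \ref{cell}(b) for $w=0$, $m=m_0$, divided by $\sqrt\beta$. In both regimes,
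\begin{equation}\label{UB}
\beta H_N(X)\le N\cW(n)+\sum_i\psi_N\big(R_i^Ta_N(y_i)\big)+o(N)\qquad\text{on }\mathcal I_N .
\end{equation}

2. \emph{Change of measure.} Define probability measures
\[
\nu_N(dy\,dR)=c_N^{-1}|\Omega|^{-1}e^{\Phi}\,\gamma^N_{a_N(y)}(dR)\,dy .
\]
By Remark \ref{r1}, $c_N\to1$ and $\nu_N\to f$. From \eqref{UB},
\[
\mathcal Z_N(f_N\in\mathcal O)\ge e^{-N(\cF(n,f)+\eta+o(1))}\;\nu_N^{\otimes N}\big(\mathcal I_N\cap\{f_N\in\mathcal O\}\big).
\]
The spatial density of $\nu_N$ is uniformly bounded. Placing the particles one at a time, we find
\[
\nu_N^{\otimes N}(\mathcal I_N)\ge(1-C_\Phi\phi\rho^3-o(1))^N=e^{-o(N)} .
\]
The set $\mathcal O$ contains a neighbourhood of $f$ defined by finitely many continuous functions. By Hoeffding's inequality, $\nu_N^{\otimes N}(f_N\notin\mathcal O)$ is exponentially small in $N$. The intersection therefore has probability $e^{-o(N)}$. Let $\eta\to0$.
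\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Propositions \ref{upperLD} and \ref{lowerLD}, applied to the whole space, give (i). Dividing their estimates by $Z_N/z_N^N$ gives (ii). For (iii), we may assume that $\mathcal O$ is open and take its complement for $\cC$. Then $\inf_\cC\cF>\min\cF$, because $\cF$ has compact sublevel sets.

For (iv), repeat the integration leading to \eqref{int} over all configurations, with $\Phi=-V$ and with the extra factor $\phi^{-\ep k(X)}$. Use $\cW_N\ge0$ and sum over $v\in\cV_N$. The extra factor only replaces $C_1$ by $C_1+1$ in \eqref{holder}. Together with (i), this gives $\int\phi^{-\ep k(X)}\,d\mathbb P_N\le e^{CN}$ for a small fixed $\ep$. Hence
\[
\mathbb P_N\big(k(X)\ge\delta N\big)\le e^{CN-\ep\delta N\Lambda}.
\]
Since $\rho=\phi^{-3/10}$, this proves (iv).
\end{proof}

\subsection{Aggregation}

\begin{proof}[Proof of Theorem \ref{t2}]
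Since $\tau<\infty$, we have $\beta\to\infty$ and $\Lambda=\tau\beta+o(\beta)$. The inequality $\tau<\Delta$ says exactly that $E_k+\tau(k-1)<kE_1$ for some $k$, that is, $g<E_1$.

1. \emph{Upper bound.} Fix $\ep\in(0,1)$ and take $S$ from Lemma \ref{cluster}. Let $N_1$ be the number of $S$-clusters that consist of one particle. For every $j\ge1$,
\[
E_j\ge gj-\tau(j-1)+(E_1-g)1_{\{j=1\}}.
\]
By \eqref{clusterineq} and \eqref{apriori},
\[
H_N(X)\ge gN-\tau j_S+(E_1-g)N_1-C\ep N .
\]
Lemma \ref{count} gives $\int\phi^{-j_S}\,d\lambda^{\otimes N}\le(1+CS^3)^N=e^{o(N\beta)}$. Consequently, for every $\delta\ge0$,
\begin{equation}\label{agg}
Z_N\,\mathbb P_N(N_1\ge\delta N)\le\exp\Big(-N\beta\big[g+(E_1-g)\delta-C\ep-o(1)\big]\Big).
\end{equation}

2. \emph{An open set of nearly optimal clusters.} Fix $k\ge1$ and $\eta>0$. Choose an admissible configuration $X_*$ of $k$ particles with $x_1=0$, and a field of energy less than $E_k+\eta$. We may assume that the field equals $(e_3,0)$ outside a ball $B_t$, $t\ge8$, that compactly contains the coated particles.

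We claim that every configuration $X$ close enough to $X_*$ carries a field with the same two properties. Choose a diffeomorphism $\Psi$ and a map $O:\R^3\to SO(3)$ that equal the identity outside the coated particles of $X_*$. Near each particle, let $\Psi$ be the rigid motion onto the corresponding particle of $X$, and let $O$ be its rotational part. Both maps can be chosen to tend to the identity in $C^1$ as $X\to X_*$. The field $(On,OA)\circ\Psi^{-1}$ has the same anchoring energy as $(n,A)$, and its bulk energy converges to that of $(n,A)$. This proves the claim.

3. \emph{Lower bound.} In this step, constants may depend on $k$ and $\eta$. By cutting, choose $n_0\in\cA$ equal to $e_3$ on a ball $B\subset\Omega$. Partition the labels into $b=\lfloor N/k\rfloor$ blocks of size $k$ and fewer than $k$ singletons. There are at least $c^NN^{(k-1)b}$ such partitions.

For each partition, consider the following event. The balls of radius $4t$ around the first particles of the blocks, singletons included, are disjoint and lie in $LB$. Each block of size $k$, translated so that its first centre is at $0$, lies in the neighbourhood of $X_*$ from Step 2. Since $\phi\to0$, this event has $\lambda^{\otimes N}$-measure at least $c^NL^{-3(k-1)b}$. On it the blocks are exactly the $2t$-clusters, so different partitions give disjoint events.

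On each event, insert the fields of Step 2 into $(n_0(\cdot/L),0)$. For the singletons use Lemma \ref{cell}(b). This gives $H_N\le b(E_k+\eta)+CL+C$. Since $\beta L=N$,
\[
Z_N\ge c^N\phi^{(k-1)b}e^{-\beta b(E_k+\eta)-C\beta}.
\]
As $k$ and $\eta$ are arbitrary, $\liminf(N\beta)^{-1}\log Z_N\ge-g$.

4. \emph{Conclusion.} Step 3 and \eqref{agg} with $\delta=0$ prove \eqref{g}. Since $z_N\le e^{-\beta E_1}$, it follows that $N^{-1}\log(Z_N/z_N^N)\to\infty$. Finally, given $\delta>0$, choose $\ep$ with $C\ep\le\frac12(E_1-g)\delta$ and divide \eqref{agg} by $Z_N$.
\end{proof}

We conclude by comparing \eqref{F} with the physical theories. From now on, $V=-h\cdot Re$.

\begin{remark}[Rigid coupling]\label{rBdG}
Following \cite{BdG}, suppose that the molecules are anchored along the magnetic axis: $w=\kappa(1-(n\cdot e)^2)$ with $0<\kappa\le\infty$. Let $m\ne0$, and let $W$ be an Oseen--Frank density.

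The function $\mu$ is even. It is the sum of a magnetic constant and an elastic part that vanishes at $\pm e$. The elastic part vanishes nowhere else: tame directors with $n_\infty=a$ and energy tending to zero converge to the constant $a$, and Fatou's lemma forces $a=\pm e$. Two parallel particles placed head to tail need no elastic energy, and their dipolar interaction is negative at large distances. Hence $0<\Delta<\infty$, and both theorems have a nonempty range.

Let $\beta\to\infty$ with $\tau>\Delta$. Then assumption 4 holds, and $\gamma_a$ is uniform on the two circles $\{R:Re=\pm a\}$. So $\cF(n,f)$ is finite only if almost every moment is parallel or antiparallel to the director. Let $f_\pm$ be the spatial densities of the two populations. After minimizing over the angle about the axis,
\[
\cF=\cW(n)+\int_\Omega\Big(f_+\log f_++f_-\log f_--(f_+-f_-)\,h\cdot n\Big)dy+\log(2|\Omega|).
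\]
This is the free energy of a rigidly coupled compensated ferronematic. Its restriction to $f_-=0$ is the functional of Brochard and de Gennes. In equilibrium $f_\pm\propto e^{\pm h\cdot n}$, which is their segregation effect, and the director minimizes
\[
\cW(n)-\log\int_\Omega\cosh(h\cdot n)\,dy .
\]
\end{remark}

\begin{remark}[Finite coupling]\label{rBR}
Suppose that $\psi_N=\psi$ does not depend on $N$. Identify $f$ with its density. Up to a constant,
\[
\cF(n,f)=\cW(n)+\int_\Omega\int_{SO(3)}f\,\big(\log f-h\cdot Re+\psi(R^Tn)\big)\,dR\,dy .
\]
Take soft anchoring with $w_0=\kappa(n\cdot\nu)^2+|\kappa|$ on a spheroid with axis $e$ and normal $\nu$. As computed in \cite{CDGP},
\[
\psi(R^Tn)=\kappa(\lambda_\parallel-\lambda_\perp)(n\cdot Re)^2+\text{const},
\]
where $\lambda_\parallel$ and $\lambda_\perp$ are the axial and transverse eigenvalues of $\int_{\partial\cP}\nu\otimes\nu\,d\sigma$. With $\omega=Re$, all four terms of \eqref{BR} appear. Formula \eqref{BR} itself is the approximation in which the orientations at each point are replaced by a single direction. For fixed particles at a fixed temperature, the correct coupling is $\beta\mu(R^Tn)$, whatever the strength of the anchoring.
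\end{remark}

\begin{remark}[Stabilization]
The inclusion $\hat\cP\Subset B_1$ only fixes the unit of length, and $\mu$ does not depend on the coating. Replace $\hat\cP$ by the ball $B_S$, with $S=S(\ep)$ from Lemma \ref{cluster}. All $S$-clusters are then singletons, so \eqref{clusterineq} gives $(1+\ep)E_k\ge(E_1-\ep)k$ for the new particles. Hence $\Delta\le2\ep(1+E_1)$. For every $\tau>0$, a sufficiently thick coating, independent of $N$, therefore places the suspension in the range of Theorem \ref{t1} without changing $\cF$.
\end{remark}

\end{document}
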